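# A first-moment proof of the cube-root rate for monotone regression on a recurrent Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertail, Durot and Fernández proved that the monotone least squares estimator converges at rate $u(n)^{-1/3}$ when the regressor is a positive or $\beta$-null recurrent Harris chain. We give a short proof whose only tools are the strong Markov property and Kolmogorov's maximal inequality. The main step is a lower bound on the number of visits to a shrinking set, obtained from first moments alone. The proof needs fewer hypotheses and gives a rate for every Harris recurrent chain.

## 1. Setting and results

Let $(X_t)_{t\ge0}$ be a Harris recurrent Markov chain on $E\subseteq\mathbb R$, with kernel $P$, $\sigma$-finite invariant measure $\pi$ and arbitrary initial law. Thus every set of positive $\pi$-measure is almost surely visited infinitely often, from every starting point (see [8]). Write
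$$N_n(A)=\#\{0\le t\le n: X_t\in A\}.$$

A function $g\ge0$ with $\pi(g)>0$ is *small* if $P^r(x,\cdot)\ge b\,g(x)\nu'$ for all $x$, for some $r\ge1$, $b>0$ and probability measure $\nu'$. Integrating gives $\pi\ge b\,\pi(g)\nu'$, so $\pi(g)<\infty$. A set is small if its indicator is.

We observe $(X_t,Z_t)_{0\le t\le n}$, where
$$Z_t=f_0(X_t)+W_t$$
and $f_0$ is non-increasing. Throughout we make assumptions (A2) and (A3) of [2]:

* Given $\mathcal F_n=\sigma(X_0,\dots,X_n)$, the errors $W_t$, $t\le n$, are independent and centred, with variances at most $\sigma^2$.
* The interval $C=[x_0-\delta,x_0+\delta]$ is small. Thus, for some $m\ge1$, $\varepsilon\in(0,1)$ and probability measure $\nu$,
$$P^m(x,\cdot)\ge\varepsilon\nu\qquad(x\in C).\tag{1}$$

The estimator $\hat f_n$ is any non-increasing function that minimises
$$\sum_{t\le n,\ X_t\in C}\bigl(Z_t-f(X_t)\bigr)^2 .$$
The left-continuous step function used in [2] is one such choice.

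The chain is *positive recurrent* if $\pi(E)<\infty$, and then we put $u(n)=n$. It is *$\beta$-null recurrent*, with $0<\beta<1$, if for some small function $g$, initial law $\lambda_0$ and slowly varying function $L$,
$$\mathbb E_{\lambda_0}\sum_{t=0}^n g(X_t)\sim\frac{u(n)}{\Gamma(1+\beta)},\qquad u(n)=n^\beta L(n).\tag{2}$$
Our proof covers every choice of $g$ and $\lambda_0$. This includes the normalisation of $L$ by regeneration times used in [2], which corresponds to taking $g=s$ in a minorisation $P(x,\cdot)\ge s(x)\nu'$ [6, Lemma 3.1 and Theorem 3.1].

### The known result

Put $F(y)=\pi(C\cap(-\infty,y])/\pi(C)$.

**Theorem A** (Bertail, Durot and Fernández [2, Theorem 4.1]). *Assume in addition that:*

1. *the chain is positive or $\beta$-null recurrent;*
2. *$f_0$ and $F$ are differentiable on $C$, with $|f_0'|$ and $F'$ bounded above and away from zero;*
3. *the chain is aperiodic and satisfies a one-step minorisation, and $x_0$ is interior to its support;*
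4. *the expected number of visits to $(x_0-h,x_0+h]$ in the initial block of the split chain is $O(h)$;*
5. *the number of visits to $C$ in a regeneration block has a finite second moment.*

*Then $\hat f_n(x_0)=f_0(x_0)+O_P(u(n)^{-1/3})$.*

The proof in [2] is the only one I know. It goes through eleven lemmas. It first controls the localised empirical distribution and quantile functions, using Nummelin splitting, the Mittag-Leffler limit theorem, covering numbers for block sums, a Donsker theorem and Montgomery-Smith's inequality. It then proves consistency and a rate for an argmax process, and transfers that rate to $\hat f_n$ by inversion.

### What is new

We use none of these steps, and we drop hypotheses 3–5. Let $\tau=\min\{t\ge0:X_t\in C\}$, and define
$$w_n=\int\mathbb P_x(\tau\le n)\,\pi(dx),\qquad a_n=\frac{n+1}{w_n}.$$
By invariance and the union bound, $\pi(C)\le w_n\le(n+1)\pi(C)$. Hence $1/\pi(C)\le a_n<\infty$.

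**Theorem 1.** *Suppose that, for some $K,c>0$ and all sufficiently small $h>0$,*
$$|f_0(x_0\pm h)-f_0(x_0)|\le Kh,\qquad \pi([x_0-h,x_0])\ge ch,\qquad \pi([x_0,x_0+h])\ge ch.\tag{3}$$
*Then $a_n\to\infty$ and, for every $y>0$,*
$$\limsup_{n\to\infty}\ \mathbb P\Bigl(a_n^{1/3}\,|\hat f_n(x_0)-f_0(x_0)|>K+y\Bigr)\le\frac{8\sigma}{y\sqrt c}.\tag{4}$$
*If the chain is positive or $\beta$-null recurrent, then $u(n)=O(a_n)$, and therefore*
$$\hat f_n(x_0)=f_0(x_0)+O_P(u(n)^{-1/3}).$$

Hypothesis 2 implies (3) by the mean value theorem, so **Theorem 1 contains Theorem A**. The consistency theorem of [2] also follows in a few lines (Section 6).

The proof has three parts. Lemma 1 bounds the error in terms of the number of observations in one interval on each side of $x_0$. Lemma 2 bounds that number from below. Lemma 3 compares $a_n$ with $u(n)$.

**Credit.** Lemma 1 is the standard argument combining the min–max formula with a maximal inequality; see Zhang [9] and Chatterjee, Guntuboyina and Sen [3]. Mösching and Dümbgen [7] likewise derive pointwise rates from assumed counts in two one-sided intervals. The sequence $w_n$ is the *wandering rate* of infinite ergodic theory, where comparisons of $n/w_n$ with expected occupation times, as in Lemma 3, are classical [1, §3.8].

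Chen [4] found the order of the number of visits of a Harris chain to a fixed set. Shrinking windows are treated in [5, 6] through moments of regeneration blocks. The new step here is the first-moment treatment of shrinking sets in Lemma 2. It combines two classical devices, Doeblin's contraction and restarting the chain at a given visit.

## 2. The error is controlled by two counts

**Lemma 1.** *Let $h,z>0$ and $[x-h,x+h]\subseteq C$. With the convention $1/0=\infty$,*
$$\mathbb P\bigl(\hat f_n(x)>f_0(x-h)+z\mid\mathcal F_n\bigr)\le\frac{4\sigma^2}{z^2\,N_n([x-h,x])},$$
$$\mathbb P\bigl(\hat f_n(x)<f_0(x+h)-z\mid\mathcal F_n\bigr)\le\frac{4\sigma^2}{z^2\,N_n([x,x+h])}.$$

*Proof.* Changing the signs of both $X_t$ and $Z_t$ exchanges the two bounds, so we prove the first. Condition on $\mathcal F_n$, and assume $N=N_n([x-h,x])\ge1$.

List the observations used in the fit that have $X_t\ge x-h$, in increasing order of $X_t$, breaking ties by $t$. This ordering is $\mathcal F_n$-measurable. Let $S_k$ be the sum of the first $k$ errors in the list, kept constant once the list ends.

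Let $B$ consist of the listed observations with $\hat f_n(X_t)\ge\hat f_n(x)$. By monotonicity, $B$ is an initial segment of the list and $|B|\ge N$.

All fitted values to the right of $B$ are strictly smaller than those on $B$. Lowering the fitted values on $B$ by a small $\theta>0$ therefore gives another non-increasing fit. The sum of squares changes by
$$2\theta\sum_{t\in B}\bigl(Z_t-\hat f_n(X_t)\bigr)+\theta^2|B|,$$
which must be nonnegative. Letting $\theta\downarrow0$ gives $\sum_B\hat f_n(X_t)\le\sum_BZ_t$. Hence
$$\hat f_n(x)\le\frac1{|B|}\sum_{t\in B}Z_t\le f_0(x-h)+\sup_{k\ge N}\frac{S_k}{k}.\tag{5}$$

Kolmogorov's inequality states that $\max_{k\le l}|S_k|\ge v$ has conditional probability at most $l\sigma^2/v^2$. Applying it to each range $2^jN\le k<2^{j+1}N$, we obtain
$$\mathbb P\Bigl(\sup_{k\ge N}\frac{S_k}k>z\Bigm|\mathcal F_n\Bigr)\le\sum_{j\ge0}\frac{2^{j+1}N\sigma^2}{(2^jNz)^2}=\frac{4\sigma^2}{z^2N}.\qquad\square$$

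## 3. Visits to a shrinking set

The idea is that every initial law produces asymptotically as many expected visits as the best starting point. By the Markov property, this is impossible if the number of visits is often much smaller than its mean.

**Lemma 2.** *Let $A_n\subseteq C$ be measurable sets with $a_n\pi(A_n)\to\infty$. For every initial law $\lambda$ and every $\eta>0$,*
$$\limsup_{n\to\infty}\ \mathbb P_\lambda\bigl(N_n(A_n)\le\eta\,a_n\pi(A_n)\bigr)\le\eta .$$

*Proof.* Write $N=N_n(A_n)$ and $M=\sup_{x\in C}\mathbb E_xN\le n+1$. Both depend on $n$.

*Step 1: $M\ge a_n\pi(A_n)$.* There is no visit to $A_n$ before time $\tau$. The strong Markov property therefore gives
$$\mathbb E_xN\le M\,\mathbb P_x(\tau\le n)\le M\qquad(x\in E).\tag{6}$$
Integrating the first inequality against the invariant measure gives $(n+1)\pi(A_n)\le Mw_n$, as claimed. In particular $M\to\infty$.

*Step 2: $\mathbb E_\lambda N/M\to1$ for every $\lambda$.* Put
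$$d(\lambda)=\limsup_{n\to\infty}\,(1-\mathbb E_\lambda N/M),$$
which lies in $[0,1]$ by (6). For $x\in C$, (1) and (6) give
$$\mathbb E_xN\le m+\int P^m(x,dx')\,\mathbb E_{x'}N\le m+\varepsilon\,\mathbb E_\nu N+(1-\varepsilon)M.$$
Taking the supremum over $x\in C$ yields $M-\mathbb E_\nu N\le m/\varepsilon$. So $d(\nu)=0$.

Now start from any $\lambda$. The stopping time $T=\tau+m$ is almost surely finite. By (1), the law of $X_T$ has the form
$$\mu=\varepsilon\nu+(1-\varepsilon)\lambda',$$
where $\lambda'$ is a probability measure that does not depend on $n$.

Count the visits to $A_n$ at times $T,\dots,T+n$, and fix an integer $j$. On $\{T\le j\}$ this count is at most $N+j$. On $\{T>j\}$ its conditional mean, given the path up to $T$, is at most $M$. Thus
$$\mathbb E_\mu N\le\mathbb E_\lambda N+j+M\,\mathbb P_\lambda(T>j).$$
Divide by $M$, let $n\to\infty$, and then let $j\to\infty$. Since $d(\nu)=0$, we get
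$$d(\lambda)\le d(\mu)\le(1-\varepsilon)\,d(\lambda').$$
Hence $\sup d\le(1-\varepsilon)\sup d$, where the supremum is over all initial laws. So $d\equiv0$.

*Step 3: the lower tail.* Let $k=\lfloor\eta M\rfloor$. The $(k+1)$-st visit to $A_n$ occurs by time $n$ exactly when $N>k$. Restarting the chain at that visit gives
$$\mathbb E_\lambda N\le k+M\,\mathbb P_\lambda(N>k).$$
By Step 2, $\mathbb P_\lambda(N>\eta M)\ge1-\eta-o(1)$. Step 1 completes the proof. $\square$

## 4. Comparing the normalisations

**Lemma 3.** *For every small function $g$, we have $\sup_x\mathbb E_x\sum_{t=0}^ng(X_t)=O(a_n)$.*

*Proof.* Rescale $g$ so that $P^r(x,\cdot)\ge g(x)\nu'$. Then $g\le1$. Put $H_n=\sum_{t=0}^ng(X_t)$.

We first bound $\mathbb E_{\nu'}H_n$. By recurrence, $\nu P^lg>0$ for some $l$. With $q=m+l+r$ and $\varepsilon'=\varepsilon\,\nu P^lg$, (1) gives $P^q(x,\cdot)\ge\varepsilon'\nu'$ for $x\in C$. On $\{\tau\le n\}$, the times $\tau+q,\dots,\tau+q+n$ are all at most $2n+q$, so
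$$\mathbb E_xH_{2n+q}\ge\varepsilon'\,\mathbb P_x(\tau\le n)\,\mathbb E_{\nu'}H_n\qquad(x\in E).$$
Integrating against $\pi$ gives $(2n+q+1)\pi(g)\ge\varepsilon'w_n\,\mathbb E_{\nu'}H_n$. Hence $\mathbb E_{\nu'}H_n=O(a_n)$.

To pass to an arbitrary starting point, put $g_j=\sum_{0\le i<j}P^{ir}g$. Then $g_j\le1+\nu'(g_j)$ everywhere. This is clear for $g_0=0$, and the induction step is
$$g_{j+1}=g+P^rg_j\le g+g\,\nu'(g_j)+(1-g)\bigl(1+\nu'(g_j)\bigr)=1+\nu'(g_j)\le1+\nu'(g_{j+1}).$$
Taking $j=\lfloor n/r\rfloor+1$, and recalling that $a_n\ge1/\pi(C)$, we conclude that
$$\mathbb E_xH_n\le\sum_{i=0}^{r-1}P^ig_j(x)\le r\,(1+\mathbb E_{\nu'}H_n)=O(a_n).\qquad\square$$

## 5. Proof of Theorem 1

By recurrence, $\mathbb E N_n(C)\to\infty$. Lemma 3 with $g=1_C$ therefore gives $a_n\to\infty$.

Put $h=a_n^{-1/3}$ and $A_n=[x_0-h,x_0]$. For large $n$, we have $[x_0-h,x_0+h]\subseteq C$, and (3) gives $a_n\pi(A_n)\ge ch^{-2}\to\infty$. For any $\eta>0$, (3) and Lemma 1 with $z=yh$ give
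$$\mathbb P\bigl(\hat f_n(x_0)-f_0(x_0)>(K+y)h\bigr)\le\mathbb P\bigl(N_n(A_n)\le\eta ch^{-2}\bigr)+\frac{4\sigma^2}{\eta cy^2}.$$
By Lemma 2, the first term on the right is at most $\eta+o(1)$. With $\eta=2\sigma/(y\sqrt c)$, the whole right side is at most $4\sigma/(y\sqrt c)+o(1)$. The interval $[x_0,x_0+h]$ gives the same bound for the lower tail. This proves (4).

If the chain is positive recurrent, then $w_n\le\pi(E)$, so $u(n)=n\le\pi(E)\,a_n$. If it is $\beta$-null recurrent, then $u(n)=O(a_n)$ by (2) and Lemma 3. $\square$

## 6. Consistency

The following statement contains [2, Theorem 3.1], which assumes that $f_0$ and $F$ are continuous and strictly monotone on $C$. As in [2], $\hat f_n^{-1}(a)$ is the supremum of the points $x$ with $\hat f_n(x)\ge a$, taken within an interval that contains all the design points in $C$.

**Theorem 2.** *Suppose that $f_0$ is continuous on $C$ and $F$ is strictly increasing on $C$. Then $\hat f_n(x)\to f_0(x)$ in probability for every interior point $x$ of $C$. If $f_0$ is also strictly decreasing on $C$, then $\hat f_n^{-1}(f_0(x_0))\to x_0$ in probability.*

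*Proof.* Every nondegenerate subinterval of $C$ has positive $\pi$-measure, so it is visited infinitely often. For fixed small $h$ and fixed $z$, both bounds in Lemma 1 therefore tend to zero almost surely. By bounded convergence of the conditional probabilities,
$$\mathbb P\bigl(f_0(x+h)-z\le\hat f_n(x)\le f_0(x-h)+z\bigr)\to1.$$
The first claim follows from the continuity of $f_0$.

For the second, fix $h\in(0,\delta)$. With probability tending to one, $C$ contains design points on both sides of $[x_0-h,x_0+h]$ and, by the first claim,
$$\hat f_n(x_0-h)>f_0(x_0)>\hat f_n(x_0+h).$$
On this event $|\hat f_n^{-1}(f_0(x_0))-x_0|\le h$. $\square$

## 7. Remarks

**The meaning of $a_n$.** Steps 1 and 2 of Lemma 2 with $A_n=C$, together with Lemma 3, show that $a_n\asymp\mathbb E N_n(C)$. The rate is thus the inverse cube root of the expected number of observations in $C$. For example, for the Cauchy random walk started at $0$ we have $\mathbb P(X_t\in C)\asymp1/t$, and Theorem 1 gives the rate $(\log n)^{-1/3}$. Theorem A does not cover this chain.

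**The estimator need not be localised.** The proof of Lemma 1 is unchanged if the fit uses all observations with $X_t$ in a given measurable set containing $C$. So Theorem 1 also holds for the ordinary monotone least squares estimator computed from the whole sample.

**The error at time zero.** As printed, (A2) in [2] lists only $W_1,\dots,W_n$, although the estimator uses $Z_0$. If nothing is assumed about $W_0$, replace it by zero in $S_k$. This adds at most $|W_0|/N$ to the right side of (5). That term is $O_P(a_n^{-2/3})$ in Theorem 1, by Lemma 2, and $o_P(1)$ in Theorem 2. Both theorems remain valid.
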